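\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\ringO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\Dtwo}{\mathcal{D}_2}
\newcommand{\Sthree}{\mathcal{S}_3}
\newcommand{\Afour}{\mathcal{A}_4}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Homology and $K$-theory in all degrees]{Integral homology and $K$-theory of the Bianchi groups in all degrees}
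\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral homology, in every degree, of $\SL$ and $\PSL$ over every ring of imaginary quadratic integers, and of all their subgroups of finite index. The answer is expressed through the homology of the orbit space, the graph formed in it by the rotation axes, and the homology classes of the cycles of this graph. This settles all the differentials and extension problems in the equivariant spectral sequence. We also obtain the $K$-theory of the reduced $C^*$-algebras. Finally, we show that the second page differential has rank larger than $m^{1/2-\delta}$ for infinitely many fields $\Q(\sqrt{-m})$; the exponent $1/2$ is optimal.

\medskip\noindent
\textsc{R\'esum\'e.} Nous d\'eterminons, en tout degr\'e, l'homologie enti\`ere de $\SL$ et de $\PSL$ sur les anneaux d'entiers quadratiques imaginaires, ainsi que celle de leurs sous-groupes d'indice fini, en fonction de l'espace d'orbites et des classes d'homologie des axes de rotation. Nous calculons aussi la $K$-th\'eorie des $C^*$-alg\`ebres r\'eduites, et nous montrons que le rang de la diff\'erentielle de la deuxi\`eme page n'est pas born\'e.
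\end{abstract}

\maketitle

\selectlanguage{french}
\section{Version fran\c{c}aise abr\'eg\'ee}

Soit $\Gamma$ un sous-groupe d'indice fini de $\PSL(\ringO_{-m})$, et soit $G$ son image r\'eciproque dans $\SL(\C)$. L'espace d'orbites, priv\'e de voisinages des pointes, est une vari\'et\'e compacte $M$ de dimension trois, dans laquelle les axes de rotation d'ordre $\ell$ dessinent un graphe $\Sigma_\ell$. D'apr\`es Rahm~\cite{R11}, ces graphes d\'eterminent les lignes sup\'erieures de la deuxi\`eme page de la suite spectrale \'equivariante de $\Gamma$.

\subsection*{Homologie de groupes}
Nous identifions la diff\'erentielle $d^2$ \`a une forme d'intersection et r\'esolvons tous les probl\`emes d'extension (th\'eor\`eme~\ref{PSL}). Le th\'eor\`eme~\ref{SL} donne l'homologie enti\`ere de $G$ en tout degr\'e. \`A partir du degr\'e deux, la position de $\Sigma_2$ dans $M$ n'y intervient que par quatre rangs d'applications lin\'eaires sur $\F_2$ et par l'annulation \'eventuelle de la classe de $\Sigma_2$. En coupant les axes de rotation par des surfaces totalement g\'eod\'esiques, nous minorons ces rangs au moyen de nombres de classes de corps quadratiques r\'eels (th\'eor\`eme~\ref{large}).

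\subsection*{\emph{K}-th\'eorie}
Le th\'eor\`eme~\ref{K} donne la $K$-th\'eorie des $C^*$-alg\`ebres r\'eduites de $\Gamma$ et de $G$.

\selectlanguage{english}
\section{Introduction}

Let $m$ be a square-free positive integer and $\ringO_{-m}$ the ring of integers of $\Q(\sqrt{-m})$. The \emph{Bianchi groups} $\SL(\ringO_{-m})$ and $\PSL(\ringO_{-m})$ act properly on hyperbolic three-space. Their homology has two sources, the topology of the orbit space and the finite subgroups. We determine how the two combine.

Throughout, $\Gamma$ is a non-cocompact lattice in $\PSL(\C)$ whose non-trivial elements of finite order have order $2$ or $3$, and $G$ is its preimage in $\SL(\C)$. This covers all subgroups of finite index in all Bianchi groups, including the cases $m=1$ and $m=3$. (A subgroup of $\SL(\ringO_{-m})$ not containing $-1$ is isomorphic to its image in $\PSL(\C)$.) The non-trivial finite subgroups of $\Gamma$ are of the types $\Z/2$, $\Z/3$, $\Dtwo=\Z/2\times\Z/2$, $\Sthree$ and $\Afour$.

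Remove from hyperbolic space an invariant family of disjoint open horoballs centred at the cusps. This leaves a contractible manifold $X$. The orbit map $\pi\colon X\to M$ has as its target a compact oriented three-manifold with non-empty boundary. For $\ell=2,3$, the \emph{$\ell$--torsion subcomplex} $\Sigma_\ell\subset M$ is the image of the rotation axes of order $\ell$. It is a finite graph, and we put $\partial\Sigma_\ell=\Sigma_\ell\cap\partial M$.

We call \emph{nodes} the points of $M$ with stabiliser $\Dtwo$ or $\Afour$. They have valence $3$, respectively $1$, in $\Sigma_2$. Let $N$ be the set of nodes. We call \emph{strands} the components of $\Sigma_2\smallsetminus N$, and write $\Sigma^\circ$ for the union of the components of $\Sigma_2$ without nodes. Put
\begin{align*}
n&=\#N, & e&=\#\{\text{strands}\},\\
k&=\#\{\text{components of }\Sigma^\circ\}, & s&=\#\{\text{components of $\Sigma_2$ with nodes}\},\\
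b&=\dim\Ho_1(\Sigma_2;\F_2), & b'&=\dim\Ho_1(\Sigma_2,\partial\Sigma_2;\F_2),\\
\beta_i&=\dim\Ho_i(M;\Q), & \beta^i&=\dim\Ho^i(M;\F_2).
\end{align*}
The numbers $e_0,k_0,s_0$ count the same objects as $e,k,s$, but only those disjoint from $\partial M$. For $m\ne1,3$, the graphs do not meet $\partial M$, so the subscript $0$ and the prime can be ignored. We write $x^+=\max(x,0)$.

\subsection*{Group homology}
Schwermer and Vogtmann~\cite{SV} computed the integral homology for the Euclidean rings, and Rahm and Fuchs~\cite{RF} that of $\PSL$ for some rings of class number two. Rahm~\cite{R11} proved that, above its bottom row, the $\ell$--primary part of the second page of the equivariant spectral sequence of $\PSL(\ringO_{-m})$ is determined by the homeomorphism type of $\Sigma_\ell$. He then derived general formulae for $\PSL$ in degrees above $2$, see~\cite{R13,R14}. Our first theorem supplies the differential and the extensions. For $m\neq 1,3$, its assertions in degrees $q\ge3$ are essentially due to Rahm, and we include them in order to have all degrees.

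Every class in $\Ho_1(\Sigma_\ell,\partial\Sigma_\ell;\F_\ell)$ is represented by a disjoint union $z$ of oriented circles and oriented arcs ending on $\partial M$. Choose a basis of such $z$ for $\ell=2$ and for $\ell=3$. Let $\Pi$ be the abelian group obtained from $\Ho_1(M,\partial M;\Z)$ by adjoining, for each of them, a generator $y_z$ with the relation $\ell y_z=[z]$.

\begin{theorem}\label{PSL}
\begin{enumerate}
\item From the second page on, the only possibly non-zero differential of the equivariant spectral sequence converging to $\Ho_*(\Gamma;\Z)$ is
\[
d^2\colon \Ho_2(M;\Z)\longrightarrow \Ho^1(\Sigma_2,\partial\Sigma_2;\F_2)\oplus\Ho^1(\Sigma_3,\partial\Sigma_3;\F_3).
\]
Up to sign, it sends a surface $S$ to the intersection number $z\mapsto S\cdot z$.
\item We have $\Ho^2(\Gamma;\Z)\cong\Pi$, and so $\Ho_1(\Gamma;\Z)\cong\Z^{\beta_1}\oplus\Pi_{\rm tors}$.
\item For $q\ge2$, the group $\Ho_q(\Gamma;\Z)$ is the sum of $\Z^{\beta_q}$, a $3$--group and a $2$--group. For $q\equiv0,1,2,3 \bmod 4$, the $3$--group is respectively
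\[
\Ho_1(\Sigma_3;\F_3),\quad \Ho_1(\Sigma_3,\partial\Sigma_3;\F_3),\quad \Ho_0(\Sigma_3,\partial\Sigma_3;\F_3),\quad \Ho_0(\Sigma_3;\F_3).
\]
\item For $q=2$, the $2$--group is $(\Z/4)^{s_0}\oplus(\Z/2)^{n+k_0-s_0}$. For $q\ge3$, it is elementary abelian, of rank
\[
k_0+\sum_{v\in N}d_q(v)\quad(q\text{ even}),\qquad e+\sum_{v\in N}\bigl(d_q(v)-\operatorname{val}v\bigr)\quad(q\text{ odd}).
\]
Here $d_q(v)$ is the $2$--rank of $\Ho_q(\Gamma_v;\Z)$, and $\operatorname{val}v$ is the valence of $v$ in $\Sigma_2$.
\end{enumerate}
\end{theorem}

The group $G$ is harder to treat, because its centre lies in every stabiliser. The best earlier results are those of Berkove and Rahm~\cite{BR}, and those of Berkove, Lakeland and Rahm~\cite{BLR}, who address a question of Grunewald. They express the dimensions of the mod $2$ cohomology in terms of the ranks $r^{0,1},r^{0,2},r^{0,3}$ of three differentials, which they leave undetermined in general. We obtain the integral homology itself. With coefficients in $\F_2$, put
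\begin{align*}
a&=\operatorname{rank}\bigl(\Ho_1(\Sigma_2)\to\Ho_1(M)\bigr), & r&=\operatorname{rank}\bigl(\Ho_1(\Sigma_2,\partial\Sigma_2)\to\Ho_1(M,\partial M)\bigr),\\
a^\circ&=\operatorname{rank}\bigl(\Ho_1(\Sigma^\circ)\to\Ho_1(M)\bigr), & r^\circ&=\operatorname{rank}\bigl(\Ho_1(\Sigma^\circ,\partial\Sigma^\circ)\to\Ho_1(M,\partial M)\bigr).
\end{align*}
We call $\Gamma$ \emph{exceptional} if $n=0$ and $[\Sigma_2]=0$ in $\Ho_1(M,\partial M;\F_2)$. We shall see that this holds if and only if some homomorphism $\Gamma\to\Z/2$ is non-trivial on every involution. If $\Sigma_2$ is empty, then $G\cong\Gamma\times\Z/2$ (Culler~\cite{Cu}), and the K\"unneth formula applies. So we may exclude that case.

\begin{theorem}\label{SL}
Suppose that $\Sigma_2$ is not empty. For $q\ge2$, the groups $\Ho_q(G;\Z)$ and $\Ho_q(\Gamma;\Z)$ have the same rank and the same odd torsion. The $2$--primary torsion of $\Ho_q(G;\Z)$ is as follows.
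\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
q\bmod 4&\text{case}&\text{$2$--primary torsion}\\ \hline
0&&(\Z/4)^{a}\oplus(\Z/2)^{\beta^1+b-2a}\\ \hline
1&n>0&(\Z/4)^{r}\oplus(\Z/2)^{\beta^2+b'-2r}\\
 &n=0&\text{the same as for }q\equiv3\\ \hline
2&&(\Z/4)^{s_0+a^\circ}\oplus(\Z/2)^{\beta^1+(n-1)^++k_0-s_0-2a^\circ}\\ \hline
3&\text{not exceptional}&\Z/8\oplus(\Z/4)^{s+r^\circ-1}\oplus(\Z/2)^{\beta^2+n+k-s-2r^\circ}\\
 &\text{exceptional}&(\Z/4)^{r+1}\oplus(\Z/2)^{\beta^2+k-1-2r}
\end{array}
\]
If $n>0$, then $\Ho_1(G;\Z)\cong\Ho_1(\Gamma;\Z)$. If $n=0$, take the components $C$ of $\Sigma_2$ as the basis for $\ell=2$ in the definition of $\Pi$, and let $\Pi'$ be obtained from $\Pi$ by adjoining a generator $w$ with $2w=\sum_C y_C$. Then $\Ho_1(G;\Z)\cong\Z^{\beta_1}\oplus\Pi'_{\rm tors}$.
\end{theorem}

In particular, $\Ho_3(G;\Z)$ has an element of order $8$ precisely when $\Gamma$ is not exceptional.

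\begin{corollary}\label{ranks}
Let $m\ne1,3$, and suppose that $\SL(\ringO_{-m})$ contains a quaternion group. Then the ranks left open in \cite[Theorem 1]{BLR} are
\[
r^{0,1}=r,\qquad r^{0,2}=(b-a)-(k-a^\circ),\qquad r^{0,3}=r^\circ.
\]
\end{corollary}

For example, let $m=19,43,67$ or $163$. By~\cite{R11,BR}, both torsion subcomplexes are intervals, and $\Ho_1(M;\Z)\cong\Z^{\beta_1}$ with $\beta_1=1,2,3,7$ respectively, while $\beta_2=\beta_1-1$. For $q\ge2$ and $q\equiv0,1,2,3\bmod4$, the torsion of $\Ho_q(\SL(\ringO_{-m});\Z)$ is therefore respectively
\[
(\Z/2)^{\beta_1},\qquad(\Z/2)^{\beta_1-1},\qquad\Z/12\oplus(\Z/2)^{\beta_1},\qquad\Z/24\oplus(\Z/2)^{\beta_1}.
\]

\subsection*{The size of the differential}
The four ranks, like the homology of $M$, are obtained by linear algebra from a fundamental polyhedron. We do not have a formula for them in terms of class numbers. We do prove a lower bound, which shows that they cannot be neglected even for the full Bianchi groups.

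\begin{theorem}\label{large}
Let $\Delta>1$ be square-free with $t$ prime factors. Suppose that $\Q(\sqrt\Delta)$ has no unit of norm $-1$, and let $h$ be its class number. Assume that either
\[
\ell=2,\ \ \Delta\equiv1\bmod4,\ \ m=\Delta,\qquad\text{or}\qquad \ell=3,\ \ \Delta\equiv1\bmod12,\ \ m=3\Delta.
\]
Then for $\Gamma=\PSL(\ringO_{-m})$, the $\ell$--primary part of the image of $d^2$ has dimension at least
\[
h/2-4^{t-2}.
\]
If $\ell=2$, the same bound holds for $a,a^\circ,r,r^\circ$. For each $\ell$ and each $\delta>0$, the bound exceeds $m^{1/2-\delta}$ for infinitely many $m$.
\end{theorem}

Thus for infinitely many $m$, each of the groups $\Ho_q(\SL(\ringO_{-m});\Z)$ with $q\ge2$ has more than $m^{1/2-\delta}$ summands $\Z/4$. The exponent $1/2$ in Theorem~\ref{large} is optimal: Kr\"amer's class number formulae for the numbers of conjugacy classes of finite subgroups, recalled in~\cite{R14}, give $\dim\Ho_1(\Sigma_\ell;\F_\ell)=O(m^{1/2+\delta})$.

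\subsection*{\emph{K}-theory}
Each component of $\Sigma_3$ is a circle or an arc, and each end of an arc lies on $\partial M$ or has stabiliser $\Sthree$. Let $\nu$ be the number of components, counting twice those without an end of type $\Sthree$. Let $\nu_0$ be the number of arcs with two ends of type $\Sthree$, plus twice the number of circles.

\begin{theorem}\label{K}
The reduced $C^*$-algebras have the $K$-theory
\begin{align*}
K_0(C^*_r\Gamma)&\cong\Z^{\beta_2+1+e+\nu}\oplus(\Z/2)^{s_0},\\
K_1(C^*_r\Gamma)&\cong\Ho_1(M;\Z)\oplus\Z^{k_0+\nu_0},\\
K_0(C^*_rG)&\cong K_0(C^*_r\Gamma)\oplus\Z^{\beta_2+1+k+\nu}\oplus(\Z/2)^{(s-1)^+},\\
K_1(C^*_rG)&\cong K_1(C^*_r\Gamma)\oplus\Ho_1(M;\Z)\oplus\Z^{e_0+\nu_0}.
\end{align*}
\end{theorem}

For the full groups $\PSL(\ringO_{-m})$, the first two lines are due to Rahm~\cite{R11,R16}. What we add is the case of $\SL$ and the explicit formulae for all subgroups of finite index.

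\section{The local geometry}

We triangulate $M$ so that the $\Sigma_\ell$ are subcomplexes and the stabilisers are constant along the open simplices. For $x\in M$, we write $\Gamma_x$ and $G_x$ for the stabilisers of a lift of $x$.

The classification of the finite rotation groups gives the following description (compare~\cite{R11}). At an interior point, the half-edges of $\Sigma_2\cup\Sigma_3$ have these orders.
\[
\begin{array}{c|ccccc}
\Gamma_x&\Z/2&\Z/3&\Dtwo&\Sthree&\Afour\\ \hline
\text{orders}&2,2&3,3&2,2,2&2,2,3&2,3,3\\
G_x&\Z/4&\Z/6&\mathbf Q_8&\mathbf{Di}_{12}&\mathbf{Te}_{24}
\end{array}
\]
The last row lists two cyclic groups and the quaternion, dicyclic and binary tetrahedral groups. For $\Sthree$ and $\Afour$, the two half-edges of equal order lift to the two halves of one axis. The group $\Gamma_x$ is generated by the positive rotations about suitable lifts of the outgoing half-edges. The defining relations are their orders and the triviality of their product. At a point of $\partial\Sigma_\ell$, there is one half-edge, and $\Gamma_x\cong\Z/\ell$.

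Let $\sH^q_\Gamma$ be the sheaf on $M$ with stalks $\Ho^q(\Gamma_x;\Z)$. The cohomological equivariant spectral sequence~\cite[VII]{Br} is the Leray spectral sequence of the projection from the Borel construction to $M$:
\[
E_2^{p,q}=\Ho^p(M;\sH^q_\Gamma)\Longrightarrow\Ho^{p+q}(\Gamma;\Z).
\]
It is multiplicative, and it restricts to each open subset $U\subset M$, where it converges to $\Ho^*_\Gamma(\pi^{-1}U)$. The same holds for $G$. We identify $\Ho^2$ of a finite group with its character group, and $\Ho^2(M)$ with $\Ho_1(M,\partial M)$ by duality. Let $\sK_\ell$ be the $\ell$--primary part of $\sH^2_\Gamma$.

\begin{lemma}\label{characters}
We have $\Ho^i(M;\sK_\ell)\cong\Ho_{1-i}(\Sigma_\ell,\partial\Sigma_\ell;\F_\ell)$.
\end{lemma}

\begin{proof}
An $\ell$--primary character of $\Gamma_x$ amounts to a value in $\F_\ell$ on each outgoing half-edge of order~$\ell$, with sum zero if $x\notin\partial M$. Reversing an edge inverts its positive rotation. So $\sK_\ell$ is the kernel of the boundary map $\bigoplus_\sigma(\F_\ell)_\sigma\to\bigoplus_x(\F_\ell)_x$, where $\sigma$ runs through the closed edges of $\Sigma_\ell$ and $x$ through its vertices outside $\partial M$. This is a surjection of acyclic sheaves. Its global sections form the relative chain complex.
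\end{proof}

\begin{lemma}\label{roots}
Let $z\subset\Sigma_\ell$ be a disjoint union of oriented circles and oriented arcs ending on $\partial M$. Put $Z=\pi^{-1}z$, and let $\tau_z\in\Ho^2(M,M\smallsetminus z;\Z)$ be the Thom class. There is a class $T_z\in\Ho^2_\Gamma(X,X\smallsetminus Z;\Z)$ with $\ell T_z=\pi^*\tau_z$. Its image $y_z\in\Ho^2(\Gamma;\Z)$ satisfies $\ell y_z=[z]$, and restricts on the stabilisers to the section $z$ of $\sK_\ell$.
\end{lemma}

\begin{proof}
By duality, $\Ho^i(X,X\smallsetminus Z)$ vanishes for $i<2$. For $i=2$, it is the group of locally finite $1$--cycles of $Z$ relative to $\partial X$. Hence $\Ho^2_\Gamma(X,X\smallsetminus Z)$ is the group of invariant cycles.

At a lift of an interior point $x$ of $z$, there are $|\Gamma_x|/\ell$ incoming half-edges of $Z$ and equally many outgoing ones. So $Z$ is an invariant cycle, and we let $T_z$ be its class. The map $\pi$ has degree $\ell$ transversally to $Z$, whence $\pi^*\tau_z=\ell T_z$.

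On the stabiliser of an edge of $Z$, the class $T_z$ restricts to the Euler class of the oriented normal plane. On the other edge stabilisers, it restricts to zero. A section of $\sH^2_\Gamma$ is determined by its values on the edges.
\end{proof}

We shall solve the extension problems with the following elementary fact.

\begin{lemma}\label{extension}
Let $0\to A'\to A\to A''\to0$ be an exact sequence of finite abelian $2$--groups with $2A'=0$. Define $\theta\colon A''[2]\to A'$ by lifting to $A$ and doubling. Let $\rho_i$ be the rank of $\theta$ on $(2^iA'')[2]$. Then $A$ is obtained from $A'\oplus A''$ by deleting $\rho_0$ summands of $A'$ and, for each $i\ge0$, replacing $\rho_i-\rho_{i+1}$ summands $\Z/2^{i+1}$ of $A''$ by $\Z/2^{i+2}$.
\end{lemma}

\begin{proof}
Choose a basis of $A''[2]$ adapted both to the flag $(2^iA'')[2]$ and to $\ker\theta$. Dividing each basis vector by the highest possible power of $2$ gives a cyclic decomposition of $A''$. The non-zero values of $\theta$ on the basis are linearly independent. Lift the cyclic generators to $A$, and complete these values to a basis of $A'$.
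\end{proof}

\section{The homology of $\PSL$}

We prove Theorem~\ref{PSL}. All homology groups of $\Gamma$ and $G$ are finitely generated. So $\Ho_q$ is the sum of $\Z^{\beta_q}$ and the torsion of $\Ho^{q+1}$, and we may work in cohomology.

The manifold $M$ has the homotopy type of a $2$--complex. For $q>0$, the sheaf $\sH^q_\Gamma$ is supported on a graph, and $\sH^1_\Gamma=0$. Hence the cohomological spectral sequence degenerates into
\begin{gather}
0\to\Ho^2(M;\Z)\to\Ho^2(\Gamma;\Z)\to\Ho^0(M;\sH^2_\Gamma)\to0,\label{low}\\
0\to\Ho^1(M;\sH^{q-1}_\Gamma)\to\Ho^q(\Gamma;\Z)\to\Ho^0(M;\sH^q_\Gamma)\to0\qquad(q\ge3).\label{high}
\end{gather}
Assertion (2) follows from \eqref{low} and Lemmas~\ref{characters} and~\ref{roots}.

\subsection*{The differential}
In the homological spectral sequence, the only non-zero term with $p\ge2$ can be $E^2_{2,0}=\Ho_2(M;\Z)$. The term $E^2_{0,1}$ is the colimit of the abelianised stabilisers, so it is the Pontryagin dual of $\Ho^0(M;\sH^2_\Gamma)$. By Lemma~\ref{characters}, it is the group stated in (1). The positive rotation about an oriented edge corresponds to the cochain dual to that edge.

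Represent a class of $\Ho_2(M;\Z)$ by a closed oriented surface $S$ that is transverse to the edges. Remove small discs around the intersection points. What remains lifts to the Borel construction, and its boundary circles are homotopic to loops in the fibres which represent the rotations. Up to sign, the sum of these loops is $d^2[S]$. This proves (1).

\subsection*{The prime $3$}
The $3$--primary part of $\sH^q_\Gamma$ vanishes for odd $q$. It is $\sK_3$ for $q\equiv2\bmod4$, and it is the constant sheaf $\F_3$ on $\Sigma_3$ for positive $q\equiv0\bmod4$. Now (3) follows from \eqref{high} and Lemma~\ref{characters}.

\subsection*{The prime $2$}
We localise at $2$. For $q>0$, the stalks of $\sH^q_\Gamma$ are then elementary abelian, and for odd $q$ they vanish outside the nodes.

Let $q=2j\ge4$. We claim that the stalk at a node maps onto the sum of the stalks $\F_2$ of its half-edges. For $\Dtwo$, take two distinct non-trivial characters $x,y$. The classes $x^j$, $y^j$, $x^{j-1}y$ restrict to $(1,0,1)$, $(0,1,1)$, $(0,0,1)$ on the three subgroups of order $2$. For $\Afour$, take the sum of the conjugates of the third class. This proves the claim.

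So $\sH^q_\Gamma$ maps onto the direct image of the constant sheaf $\F_2$ on $\Sigma_2\smallsetminus N$, with kernel supported on $N$. Hence $\Ho^1(M;\sH^q_\Gamma)\cong\F_2^{k_0}$, carried by the circles of $\Sigma^\circ$, and
\[
\dim\Ho^0(M;\sH^q_\Gamma)=e+\sum_{v\in N}\bigl(d_{q-1}(v)-\operatorname{val}v\bigr).
\]
By comparison of spectral sequences, \eqref{high} is the direct sum of the corresponding sequences for the components of $\Sigma_2$. For $q\ge4$, each of these has a zero term at one of its ends. This proves (4) in homological degrees at least $3$.

For $q=3$, the sequence \eqref{high} reads
\[
0\to\Ho_0(\Sigma_2,\partial\Sigma_2;\F_2)\to\Ho^3(\Gamma;\Z)\to\F_2^{N}\to0,
\]
and its left term has dimension $k_0+s_0$. For an interior point $x\in M$, let $p_x\in\Ho^3(\Gamma;\Z)$ be the image of the generator of $\Ho^3_\Gamma(X,X\smallsetminus\pi^{-1}x)\cong\Z$.

For a node $v$, the class $p_v$ restricts on $\Dtwo\subset\Gamma_v$ to the Euler class of the rotation representation. This is non-zero, since its reduction mod $2$ is the product of the three non-zero classes in $\Ho^1(\Dtwo;\F_2)$. So $p_v$ lifts the basis vector $v$ of $\F_2^N$.

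Let $x$ be a point near $v$ on an edge of order $2$. Then $p_x$ is the product of the Thom class of the axis with the class of a point on the edge. So it is the class of $x$ in $\Ho_0(\Sigma_2,\partial\Sigma_2;\F_2)$. Counting the lifts of $x$ in a ball around a lift of $v$ gives $p_x=[\Gamma_v:\Gamma_x]\,p_v$, and this index is $2$ or $6$. Thus the map $\theta$ of Lemma~\ref{extension} sends each node to the class of its component. It has rank $s_0$, and (4) follows.\qed

\section{The homology of $\SL$}

We prove Theorem~\ref{SL}. Away from the prime $2$, the groups $G$ and $\Gamma$ have the same cohomology. Until the subsection on the abelianisation, we localise at $2$. We write $\sH^q$ for $\sH^q_G$.

Each $G_x$ acts freely on the unit sphere of $\C^2$. Hence $\sH^q=0$ for odd $q$. Moreover, the second Chern class $u\in\Ho^4(G;\Z)$ of the standard representation generates every stalk of $\sH^4$, and induces isomorphisms $\sH^q\cong\sH^{q+4}$ for $q>0$. (The use of $u$ as a periodicity class appears in~\cite{BR}.)

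For even $q>0$, restriction to the centre gives a map $\sH^q\to(\F_2)_M$. Its kernel is supported on $\Sigma_2$, and its cokernel on $N$. So for every open $U\subset M$, we have
\[
\Ho^2(U;\sH^q)\cong\Ho^2(U;\F_2),\qquad\Ho^p(U;\sH^q)=0\quad(p\ge3).
\]
The spectral sequence therefore has three columns and only even rows, and it degenerates. The same is true over $U$, and also without localising. For $j\ge1$, we get $\Ho^{2j+1}(G)\cong\Ho^1(M;\sH^{2j})$ and
\begin{equation}\label{even}
0\to\Ho^2(M;\sH^{2j-2})\to\Ho^{2j}(G)\to\Ho^0(M;\sH^{2j})\to0.
\end{equation}
For $j\ge2$, the left term is $\Ho_1(M,\partial M;\F_2)$, of dimension $\beta^2$. Multiplication by $u$ is an isomorphism in degrees at least $3$. It thus suffices to compute $\Ho^3,\dots,\Ho^6$, which give the rows $2,3,0,1$ of the table.

We need one more observation. Orient a component $C$ of $\Sigma^\circ$. The stabiliser $\Z/4$ of an oriented axis acts by a faithful character on the line of $\C^2$ given by the forward end of the axis. At a point of type $\Sthree$, this group maps isomorphically onto the abelianisation of $\mathbf{Di}_{12}$. So these characters, together with the non-trivial character of the centre, define a section of $\sH^2$ near $C$. We call it the \emph{spinor section}. If $n=0$, the spinor sections extend to a global one.

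\subsection*{Degree $5$}
The stalks of $\sH^4$ are $\Z/8$ on $N$, then $\Z/4$ on $\Sigma_2\smallsetminus N$, and $\Z/2$ elsewhere. The restriction maps are the natural surjections. Put $\mathcal A=\sH^4/4\sH^4$. Since $4\sH^4$ is supported on $N$, we have $\Ho^1(M;\sH^4)\cong\Ho^1(M;\mathcal A)$.

The sequence $0\to(\F_2)_{\Sigma_2}\to\mathcal A\to(\F_2)_M\to0$ is surjective on global sections, thanks to $u$. It therefore gives
\[
0\to\Ho^1(\Sigma_2;\F_2)\to\Ho^5(G)\to\Ho^1(M;\F_2)\to0.
\]
Multiplication by $2$ on $\mathcal A$ is the composite $\mathcal A\to(\F_2)_M\to(\F_2)_{\Sigma_2}\to\mathcal A$. So $\theta$ is the restriction map, of rank $a$. Lemma~\ref{extension} gives the row $q\equiv0$.

\subsection*{Degree $3$}
The characters of $\mathbf Q_8$ and $\mathbf{Te}_{24}$ are trivial on the centre. So we have an exact sequence
\begin{equation}\label{sheaf}
0\to\sK_2\to\sH^2\to(\F_2)_{M\smallsetminus N}\to0,
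\end{equation}
where the last sheaf is extended by zero to $N$. It is surjective on global sections: for $n>0$ the target is zero, and for $n=0$ we have the spinor section. Hence
\[
0\to\Ho_0(\Sigma_2,\partial\Sigma_2;\F_2)\to\Ho^3(G)\to\Ho^1(M,N;\F_2)\to0
\]
is exact. Its outer terms have dimensions $k_0+s_0$ and $\beta^1+(n-1)^+$.

Multiplication by $2$ on $\sH^2$ is the composite
\[
\sH^2\to(\F_2)_{M\smallsetminus N}\to(\F_2)_{\Sigma_2\smallsetminus N}\to\sK_2\to\sH^2.
\]
By the resolution in Lemma~\ref{characters}, the induced map $\Ho^1(\Sigma_2,N;\F_2)\to\Ho_0(\Sigma_2,\partial\Sigma_2;\F_2)$ sends the cochain dual to an edge to the class of a point on that edge. So $\theta$ evaluates a class on the relative cycles $[C]\in\Ho_1(M,N;\F_2)$. Here $C$ runs through the components of $\Sigma_2$ disjoint from $\partial M$, and $[C]$ is the sum of the edges of $C$.

As the nodes have odd valence, the boundary of $[C]$ is the sum of the nodes of $C$. The $s_0$ cycles with nodes are therefore independent modulo the subspace $\Ho_1(M;\F_2)$. The other cycles span $a^\circ$ dimensions in that subspace. Thus $\theta$ has rank $s_0+a^\circ$, which gives the row $q\equiv2$.

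\subsection*{Degree $4$}
Put $A''=\Ho^0(M;\sH^4)$. A section consists of an element of $\Z/2$, a lift of it to $\Z/4$ for each component of $\Sigma_2$, and a further lift to $\Z/8$ for each node. So $A''[2]$ has the following basis:
\begin{itemize}
\item for each node $v$, the section $x_v$ equal to $4$ at $v$ and zero elsewhere;
\item for each component $C$ of $\Sigma^\circ$, the section $x_C$ equal to $2$ on $C$ and zero elsewhere.
\end{itemize}
If $n>0$, then $A''\cong\Z/8\oplus(\Z/4)^{s-1}\oplus(\Z/2)^{n+k-s}$, and $(2A'')[2]$ lies in the span of the $x_v$. If $n=0$, then $A''\cong\Z/4\oplus(\Z/2)^{k-1}$, and $2A''$ is generated by $\sum x_C$. We claim that in the extension \eqref{even},
\[
\theta(x_v)=0,\qquad\theta(x_C)=[C].
\]

For the first equation, put $U=M\smallsetminus\{v\}$. Over $U$, a lift of $x_v$ induces the zero section. So it lies in $\Ho^2(U;\F_2)$ and is killed by $2$. Since $\Ho^2(M;\F_2)\to\Ho^2(U;\F_2)$ is injective, we get $\theta(x_v)=0$.

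For the second, let $U$ be a small regular neighbourhood of $C$. By the degeneration over $U$, the spinor section lifts to a class $w_C\in\Ho^2_G(\pi^{-1}U)$. The product $T_Cw_C$ has support in $\pi^{-1}C$, so it defines a class in $\Ho^4(G)$. On the stabiliser $\Z/4$ of an edge of $C$, the class $w_C$ generates $\Ho^2$ and $T_C$ restricts to $2w_C$. So the product lifts $x_C$.

Twice the product is $\pi^*\tau_C\cdot w_C$, by Lemma~\ref{roots}. By multiplicativity, this is represented in $\Ho^2(M;\sH^2)$ by the product of $\tau_C$ with the spinor section. That section is non-trivial on the centre, so the image in $\Ho^2(M;\F_2)$ is $[C]$. The claim is proved.

Thus $\theta$ has rank $r^\circ$. It vanishes on $(2A'')[2]$ if $n>0$ or if $\Gamma$ is exceptional. In the remaining case $n=s=0$, it has rank one there. Lemma~\ref{extension} gives the two rows $q\equiv3$; note that $r=r^\circ$ when $n=0$.

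\subsection*{Degree $6$}
Put $A''=\Ho^0(M;\sH^6)\cong\Ho^0(M;\sH^2)$, and use \eqref{sheaf}. If $n>0$, then $A''=\Ho_1(\Sigma_2,\partial\Sigma_2;\F_2)$. If $n=0$, this group is $A''[2]$, and $A''$ is generated by it and the spinor section, whose double is the cycle $\Sigma_2$. In that case $A''\cong\Z/4\oplus(\Z/2)^{k-1}$.

A cycle $z$ lifts to $uy_z\in\Ho^6(G)$, and $2uy_z=u[z]$. So $\theta(z)$ is the class of $z$ in $\Ho_1(M,\partial M;\F_2)$. For $n>0$, Lemma~\ref{extension} gives the first row $q\equiv1$. For $n=0$, the data are the same as in degree $4$.

\subsection*{The abelianisation}
We now use integer coefficients. If $n>0$, then $-1$ is a commutator in $\mathbf Q_8$, so $G$ and $\Gamma$ have the same abelianisation.

Let $n=0$. By \eqref{low} and \eqref{even}, the group $\Ho^2(\Gamma)=\Pi$ has index $2$ in $\Ho^2(G)$. The other coset contains a lift $w$ of the spinor section, and $\xi=2w-\sum y_C$ lies in $\Ho^2(M;\Z)$. We have to show that $\xi\in2\Pi$.

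We first show that the central extension splits over $U=M\smallsetminus\Sigma_2$. Being an orientable three-manifold, $U$ has a framing. Over $U'=U\smallsetminus\Sigma_3$, it lifts to an equivariant map from $\pi^{-1}U'$ to the frame bundle $\PSL(\C)$ of hyperbolic space. Lifting this map to $\SL(\C)$ on the universal cover gives a lift $\pi_1(U')\to G$ of the holonomy.

Near $\Sigma_3$, the map $\pi$ has the form $(z,x)\mapsto(z^3,x)$. So along a lifted meridian, the framing turns through $-4\pi/3$. The image of the meridian in $G$ thus has eigenvalues $\exp(\pm2\pi i/3)$, and has order $3$. Hence the lift factors through the orbifold fundamental group of $U$, and it gives the splitting.

The splitting provides a class $w_0\in\Ho^2_G(\pi^{-1}U)$ of order $2$ which is non-trivial on the centre. Over $U$, the difference $w-w_0$ induces the zero section, so it lies in $\Ho^2(U;\Z)$. The $y_C$ vanish over $U$, so $\xi|_U=2(w-w_0)$. The reduction of $\xi$ therefore lies in the kernel of $\Ho^2(M;\F_2)\to\Ho^2(U;\F_2)$, which is spanned by the classes $[C]$. Since $[C]=2y_C$, we obtain $\xi\in2\Pi$. After changing $w$ by an element of $\Pi$, we have $2w=\sum y_C$. So $\Ho^2(G;\Z)\cong\Pi'$, and Theorem~\ref{SL} is proved.\qed

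\medskip
We can now justify the second description of the exceptional groups. A homomorphism $\Gamma\to\Z/2$ which is non-trivial on all involutions can only exist if $n=0$. In that case, by the Bockstein sequence, it exists if and only if the section $\Sigma_2$ of $\sK_2$ has a lift in \eqref{low} which is killed by $2$. This means that $2\sum y_C=[\Sigma_2]$ lies in $2\Ho^2(M;\Z)$, that is, $[\Sigma_2]=0$ in $\Ho^2(M;\F_2)$.

\begin{proof}[Proof of Corollary~\ref{ranks}]
Let $n'$ be the number of nodes of type $\Dtwo$, and put $c=b-a$. The list of component types in~\cite{BR}, which rests on work of Kr\"amer, gives $b=k+n'$. For large $q$, Theorem~\ref{SL} and \cite[Theorem 1]{BLR} give the following values of $\dim\Ho^q(G;\F_2)-\beta^1-\beta^2$.
\[
\begin{array}{c|l|l}
q\bmod4&\text{Theorem~\ref{SL}}&\text{\cite{BLR}}\\ \hline
1&b+c-r&n'+k+c-r^{0,1}\\
0&n+k+c-r^\circ&n+k+c-r^{0,3}\\
3&2n+2k-1-a^\circ-r^\circ&2n+k-1+c-r^{0,3}-r^{0,2}
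\end{array}
\]
Comparing the two columns gives the three ranks.
\end{proof}

\section{Equivariant $K$-homology}

We prove Theorem~\ref{K}. The groups $\Gamma$ and $G$ act properly on hyperbolic space, so they have the Haagerup property and satisfy the Baum/Connes conjecture~\cite{HK}. The space $X$ is a classifying space for their proper actions. As in~\cite{R16}, we compute the Bredon homology $\Ho_p(R)$ of the complex $R$ which has the representation ring of the stabiliser on each simplex of $M$, with induction as boundary map.

For $G$, this complex is the direct sum of two parts. In the \emph{linear} part, $-1$ acts trivially; this is the complex of $\Gamma$. In the \emph{spin} part, $-1$ acts as $-1$. Let $R$ denote either part, and let $\rho$ be the representation induced from the corresponding character of the centre.

The classes $\rho$ span a copy of the chain complex of $M$. The quotient $\bar R$ lives in degrees $0$ and $1$, and is free in degree $1$ because the edge stabilisers are cyclic. The map $\Ho_0(M)\to\Ho_0(R)$ is injective, as is seen from the function $V\mapsto\dim V/|\Gamma_x|$. Therefore
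\[
\Ho_3(R)=0,\qquad\Ho_2(R)\cong\Z^{\beta_2},\qquad\Ho_1(R)\cong\Ho_1(M;\Z)\oplus\Ho_1(\bar R),
\]
and $\Ho_1(\bar R)$ is free. The equivariant Atiyah/Hirzebruch spectral sequence~\cite{MV} now degenerates. It gives $K_1\cong\Ho_1$ and $K_0\cong\Ho_0\oplus\Ho_2$.

On an edge of order $2$, a basis is $\rho,\chi$. Here $\chi$ is the trivial character in the linear case, and the spinor character of an orientation in the spin case. On an edge of order $3$, a basis is $\rho,\omega,\omega'$, where $\omega,\omega'$ are the characters of order $3$, respectively $6$. Frobenius reciprocity gives the following bases at the vertices with non-cyclic stabiliser. We use the same letters for the induced representations, and $T$ is the three-dimensional irreducible representation of $\Afour$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
&\text{linear basis; relations}&\text{spin basis; relations}\\ \hline
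\Sthree&\rho,\chi,\omega;\ \ \omega'=\omega&\rho,\chi,\omega;\ \ \omega'=\omega\\
\Afour&\rho,T,\omega,\omega';\ \ 2T=\rho-\chi&\chi,\omega,\omega';\ \ \rho=2\chi\\
\Dtwo&1,\chi_1,\chi_2,\chi_3;\ \ 2\cdot1=\chi_1+\chi_2+\chi_3-\rho&\chi;\ \ \chi_1=\chi_2=\chi_3=\chi,\ \ \rho=2\chi
\end{array}
\]
The two halves of an oriented axis give the same classes.

Consider $\bar R\otimes\Q$. The classes $\omega,\omega'$ form the chain complex of the oriented double cover of $\Sigma_3$, branched at the points of type $\Sthree$. Its Betti numbers are $\nu$ and $\nu_0$. In the linear case, the classes $\chi$ form the chain complex of $\Sigma_2$ cut open at the nodes, whose first Betti number is $k_0$. In the spin case, they form the chain complex of the pair $(\Sigma_2,N)$, whose first Betti number is $e_0$. This gives the formulae for $K_1$.

In the spin case, $\Ho_0(R)$ is generated by $\rho$, by $\nu$ classes $\omega$, and by one class $\chi$ for each component of $\Sigma_2$. The only relations are $2\chi=\rho$ for the $s$ components with nodes. So $\Ho_0(R)\cong\Z^{1+k+\nu}\oplus(\Z/2)^{(s-1)^+}$.

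In the linear case, $\Ho_0(R)$ is generated by $\rho$, by $\nu$ classes $\omega$, by one class $\chi$ for each strand, and by one class $g_v$ for each node. The relations are $2g_v=\pm(\rho-\sum\chi)$, the sum being over the half-edges at $v$. The rank is therefore $1+e+\nu$. The torsion is the $\F_2$--vector space of those sets of nodes for which the right-hand sides add up to zero mod $2$.

The coefficients of the classes $\chi$ vanish precisely when the set consists of all the nodes of some components disjoint from $\partial M$. The coefficient of $\rho$ then vanishes too, since a graph has an even number of vertices of odd valence. So the torsion is $(\Z/2)^{s_0}$.\qed

\section{Rotation axes and Hermitian planes}

We prove Theorem~\ref{large} by constructing rotation axes and closed surfaces whose intersection matrix is diagonal and invertible mod $\ell$. Obtaining cohomology classes from totally geodesic planes is Millson's method~\cite{Mi}. The intersection numbers that we meet are of the kind studied by Kudla and Millson~\cite{KM}, but we need none of their theory.

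\subsection*{The lattice}
Let $\Lambda$ be the lattice of Hermitian $2\times2$ matrices over $\ringO_{-m}$, with the quadratic form $Q=-\det$ and the bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$. It has signature $(3,1)$, and it is the sum of a hyperbolic plane and $(\ringO_{-m},\Nm)$. Hyperbolic space is a sheet of $Q=-1$, and the cusps are the rational isotropic lines. We use two known facts.
\begin{itemize}
\item[(A)] The group $\PSL(\ringO_{-m})$ consists of the isometries of $\Lambda$ which have determinant $1$, preserve the sheet and act trivially on $\Lambda^*/\Lambda$ \cite[Corollary 2]{KRW}.
\item[(B)] Let $\Lambda'$ be an even lattice of signature $(3,1)$. Every isometry of discriminant forms $\Lambda'^*/\Lambda'\to\Lambda^*/\Lambda$ is induced by an isometry $\Lambda'\to\Lambda$. This is \cite[Corollary 1.9.4 and Theorem 1.14.2]{Ni}, which applies because $\Lambda$ is indefinite of rank $4$ and $\Lambda^*/\Lambda$ has at most two generators.
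\end{itemize}

Let $\zeta$ be a root of unity of order $4$ if $\ell=2$, and of order $3$ if $\ell=3$. Put $P=(\Z[\zeta],\Nm)$. Write $\langle c/d\rangle$ for the group $\Z/d$ with a generator on which $Q$ takes the value $c/d$ mod $\Z$. The congruences on $\Delta$ give
\[
\Lambda^*/\Lambda\cong P^*/P\oplus\langle 1/\Delta\rangle\quad(\ell=2),\qquad
\Lambda^*/\Lambda\cong P^*/P\oplus\langle 3/\Delta\rangle\quad(\ell=3).
\]
Indeed, for $\ell=2$ the left-hand side is $\langle1/4\rangle\oplus\langle1/4\Delta\rangle=\langle1/4\rangle^2\oplus\langle1/\Delta\rangle$. For $\ell=3$ it is $\langle1/3\Delta\rangle=\langle1/3\rangle\oplus\langle3/\Delta\rangle$.

Put $F=\Q(\sqrt\Delta)$, and denote conjugation in $F$ by a bar. For an ideal $\fa$ of $F$ prime to $\Delta$, let $L_\fa$ be $\fa$ with the form $-\Nm/\Nm\fa$. It has signature $(1,1)$ and dual lattice $\fa/\sqrt\Delta$, and its discriminant form is $\langle\Nm\fa/\Delta\rangle$.

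Let $\mathfrak q$ be the unit ideal if $\ell=2$. If $\ell=3$, let it be a prime of norm $3$, which exists since $\Delta\equiv1\bmod3$. Let $\mathcal G$ be the coset of $\mathfrak q$ modulo squares in the narrow class group. For $\fa$ in $\mathcal G$, the lattices $P\oplus L_\fa$ and $\Lambda$ have isometric discriminant forms.

The narrow class group has order $2h$, and $2^{t-1}$ of its elements have trivial square. So $\mathcal G$ has $2h/2^{t-1}$ elements, and it is stable under inversion. Discard the classes with trivial square, and choose one ideal from each remaining pair $\{\fa,\fa^{-1}\}$ of classes. This gives a set $I$ of ideals with
\[
\#I\ge h/2^{t-1}-2^{t-2}.
\]

The isometry group of $L_\fa^*/L_\fa$ is $W=\{x\in\Z/\Delta: x^2=1\}$, of order $2^t$. Let $\varepsilon>1$ be the fundamental unit, which has norm $1$. It acts through its residue in $\ringO_F/\sqrt\Delta=\Z/\Delta$, and this residue lies in $W$.

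The residue is not $\pm1$. Otherwise $\alpha=1\pm\varepsilon$ would be prime to $\Delta$, with $\alpha/\bar\alpha=\pm\varepsilon$. The ideal $(\alpha)$ would then be Galois invariant and prime to $\Delta$, hence generated by a rational integer. So $\pm\varepsilon=\varepsilon_1/\bar\varepsilon_1=\varepsilon_1^2$ for some unit $\varepsilon_1$, which is impossible.

Thus $-1$ and $\varepsilon$ generate a subgroup of order $4$ in $W$. Let $J$ be a set of representatives of its $2^{t-2}$ cosets. We have $\#(I\times J)\ge h/2-4^{t-2}$.

\subsection*{The axes}
For each $\fa\in I$, fix an isometry $\iota_\fa\colon P^*/P\oplus L_\fa^*/L_\fa\to\Lambda^*/\Lambda$. For $i=(\fa,\eta)\in I\times J$, use (B) to choose an isometry $f_i\colon P\oplus L_\fa\to\Lambda$ inducing $\iota_\fa\circ(1\oplus\eta)$. Put
\[
g_i=f_i(\zeta_\ell\oplus1)f_i^{-1},\qquad\gamma_i=f_i(1\oplus\varepsilon^2)f_i^{-1},
\]
where $\zeta_2=-1$ and $\zeta_3=\zeta$. Both act trivially on $\Lambda^*/\Lambda$, so they lie in $\Gamma$ by (A).

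The element $g_i$ is a rotation of order $\ell$ about the geodesic $A_i$ cut out by $f_i(L_\fa\otimes\mathbb R)$, and $\gamma_i$ translates along $A_i$. A segment of $A_i$ from $y$ to $\gamma_iy$ projects to a loop $z_i$ in $\Sigma_\ell$, and $z_i$ represents the image of $\gamma_i$ in $\Ho_1(M;\Z)$.

If $\ell=2$, then $z_i$ lies in $\Sigma^\circ$. Indeed, a node on $A_i$ would provide an involution reversing $A_i$, and hence an isometry of $L_\fa$ of determinant $-1$. Such an isometry has the form $x\mapsto\lambda\bar x$ with $\Nm\lambda=1$. It would make $\fa^2$ narrowly principal.

\subsection*{The surfaces}
The extension $F(\zeta)/F$ is ramified above $\ell$, so it is linearly disjoint from the narrow Hilbert class field. By Chebotarev's theorem, for each $\fa\in I$ we can choose a prime $\fp$ of degree one, with norm $p\nmid6\Delta$, such that $p$ is inert in $\Q(\zeta)$ and $\fa\fp=(\alpha)$ with $\alpha$ totally positive. The vector $v=\alpha/\sqrt\Delta$ has $Q(v)=p/\Delta$ and generates $L_\fa^*/L_\fa$. For $i=(\fa,\eta)$, put
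\[
S_i=\{x\in\Lambda^*:\ Q(x)=p/\Delta,\ \ x\equiv f_i(v)\bmod\Lambda\}.
\]
By (A), this set is $\Gamma$--invariant. The planes $x^\perp$ with $x\in S_i$ form a locally finite family. For a point $y$ of hyperbolic space and $\gamma\in\Gamma$, the sum
\begin{equation}\label{cocycle}
\varphi_i(\gamma)=\tfrac12\sum_{x\in S_i}\bigl(\sgn(x,\gamma y)-\sgn(x,y)\bigr)
\end{equation}
is therefore finite. By invariance and additivity, it is independent of $y$ and defines a homomorphism. Taking $y$ outside the planes shows that its values are integers. So $\varphi_i\in\Ho^1(\Gamma;\Z)=\Ho^1(M;\Z)$.

We claim that $\varphi_i$ vanishes on $\partial M$. The orthogonal complement of $v$ in $(P\oplus L_\fa)\otimes\Q$ is $P\otimes\Q\oplus\Q\alpha$, and $Q(\alpha)=-p$. It is anisotropic, since $p$ is not a norm from $\Q(\zeta)$. By Witt's theorem, the same holds for the complement of every $x\in S_i$.

So for a primitive isotropic vector $c\in\Lambda$, all the numbers $(x,c)$ are non-zero integers. In the upper half-space with the cusp $c$ at infinity, the planes $x^\perp$ are then hemispheres of bounded radius. Taking $y$ above all of them shows that $\varphi_i$ vanishes on the stabiliser of $c$. This proves the claim. Hence $\varphi_i$ lifts to $\Ho^1(M,\partial M;\Z)\cong\Ho_2(M;\Z)$, that is, it is the intersection number with a closed oriented surface.

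\subsection*{The intersection matrix}
Let $i=(\fa,\eta)$ and $i'=(\fa',\eta')$. To compute $\varphi_i(\gamma_{i'})$, choose $y$ on $A_{i'}$, away from the planes that cross this axis. The terms of \eqref{cocycle} then contribute integers. They are constant on the orbits of $g_{i'}$, because $g_{i'}$ fixes $y$ and $\gamma_{i'}y$. Modulo $\ell$, only the vectors $x\in S_i$ fixed by $g_{i'}$ remain.

Such a vector has the form $x=f_{i'}(\lambda/\sqrt\Delta)$, with $\lambda\in\fa'$ and $\Nm\lambda=p\Nm\fa'$. So $(\lambda)$ is $\fa'\fp$ or $\fa'\bar\fp$, and this ideal is narrowly principal. It follows that $\fa'$ is narrowly equivalent to $\fa$ or to $\fa^{-1}$. By the choice of $I$, we have $\fa'=\fa$. As $\fa^2$ is not narrowly principal, we must have $(\lambda)=\fa\fp$. Thus $\lambda=\pm\varepsilon^j\alpha$.

The congruence in the definition of $S_i$ now reads $\pm\varepsilon^j\eta'=\eta$ in $W$. It holds precisely when $\eta'=\eta$, the sign is $+$, and $j$ is even. So there are no fixed vectors if $i'\ne i$. If $i'=i$, the fixed vectors form one orbit of $\langle\gamma_i\rangle$. Their planes are the translates of a single plane perpendicular to $A_i$, all co-oriented in the same direction. Exactly one of them separates $y$ from $\gamma_iy$. Hence
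\[
\varphi_i(z_{i'})\equiv\begin{cases}\pm1&\text{if }i=i',\\0&\text{otherwise}\end{cases}\pmod\ell.
\]
By Theorem~\ref{PSL}(1), the $\ell$--primary part of the image of $d^2$ has dimension at least $\#(I\times J)$. For $\ell=2$, the loops $z_i\subset\Sigma^\circ$ are independent in $\Ho_1(M,\partial M;\F_2)$. This gives the bound for $r^\circ$. The other three ranks are at least $r^\circ$, because $\partial\Sigma_2$ is empty.

\subsection*{An infinite family}
Take $\Delta=j(9j+4)$ with $j\equiv7\bmod12$. Then $\Delta\equiv1\bmod12$. The two factors are coprime and prime to $6$. Since $\sum_{p\ge5}2/p^2<1$, both are square-free for infinitely many $j$.

The number $j$ has a prime factor congruent to $3$ mod $4$, so $F$ has no unit of norm $-1$. The element $(9j+2+3\sqrt\Delta)/2$ is a unit, so $\log\varepsilon=O(\log\Delta)$. By Siegel's theorem, $h\gg\Delta^{1/2-\delta}$ for every $\delta>0$, whereas $4^t\ll\Delta^\delta$. This proves the last assertion of Theorem~\ref{large}, for $\ell=2$ and for $\ell=3$.\qed

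\end{document}
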